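\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[capitalise]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Inv}{\operatorname{Inv}}

\title{Ranking-based rich-get-richer processes sort by quality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $d$ items that collect clicks at a rate equal to their quality times the attention they receive, where more popular items receive more attention. It is known that the ranking by popularity can lock into bad orders, including the exact reverse of the order by quality. We show how unlikely such outcomes are. For every symmetric rich-get-richer attention rule and every exchangeable initial state, the ranking improves stochastically at each step, in the weak Bruhat order. For attention determined by position, we deduce a sharp stochastic bound on the set of wrongly ordered pairs in the limit. If one position cannot compensate for $w$ places in quality, the expected number of such pairs is at most $7dw^2$, and the order $d\min(w^2,d)$ is attained. Finally, for log-convex attention weights $a_k$ and random qualities, we prove that ranking by popularity is asymptotically as efficient as ranking by the unknown qualities if and only if $\sum_k a_k=\infty$.
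\end{abstract}

\section{Introduction}

Bestseller lists, search results and comment threads sorted by votes share a feedback loop: what has been chosen most often is displayed first, and what is displayed first is chosen more often. Experiments show that early luck can have lasting effects in such systems \cite{SDW}, but also that bad early outcomes are often corrected \cite{vdR}. The basic question is how far the order that finally emerges is from the order by quality.

Analytis, Gelastopoulos and Stojic \cite{AGS} introduced a class of Markov processes that describes this loop. They proved that the ranking converges under a reinforcement assumption, and they determined which limits have positive probability. In their application to online interfaces, an item of quality $u$ in position $k$ is clicked with probability proportional to $a_ku$. An order is then a possible limit exactly when these products decrease down the list. If neighboring qualities are close, many orders pass this test, and the worst of all orders may be among them. The authors regard this as an intrinsic defect of ranking by popularity. Their theorem, however, describes the support of the limit, and leaves open how the probability is distributed on it.

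Related work also concentrates on whether lock-in is possible. Gelastopoulos et al.\ \cite{GALR} give conditions for lock-in between two options. Gaeta et al.\ \cite{GGRF} find a regime of a market model in which popularity and quality become perfectly aligned. Van Hentenryck et al.\ \cite{VH} avoid lock-in by ranking according to quality. The distance between the two orders has been studied by simulation: in a related model with attention $k^{-\alpha}$, Nematzadeh et al.\ \cite{NCMF} observe the best average quality at $\alpha=1$ and premature convergence at $\alpha=2$. We know of no earlier theorem that bounds this distance for many items in the regime where bad limits are possible.

In this paper we obtain such bounds. They rest on an exact monotonicity property (\cref{thm:mono}): at every step the law of the ranking moves towards the order by quality, in the weak Bruhat order. This holds for every number of items, every vector of qualities and every symmetric rich-get-richer rule, with arbitrary dependence on the whole vector of counts. The initial counts may be arbitrarily unequal, provided that they are allocated independently of quality.

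For attention determined by position there are two main consequences. First, in a suitable coupling, the wrongly ordered pairs of the limit are contained in an explicit random set built from a uniform permutation, and this bound is attained (\cref{thm:extremal}). Suppose that the advantage of one position never compensates for a difference of $w$ places in quality. Then an item typically ends within $O(w^2)$ positions of its correct one, regardless of the number $d$ of items. A positive fraction of all pairs can be wrongly ordered only if $w$ is at least of order $\sqrt d$, and this threshold is sharp (\cref{cor:depth}). By contrast, the reversed order can be a possible limit already for $w=2$.

Second, there is a phase transition in efficiency (\cref{thm:efficiency}). With independent random qualities, the eventual leader has asymptotically the best quality if and only if $\sum_ka_k=\infty$. For log-convex weights, the same condition decides whether the long-run click rate is asymptotically optimal. For power laws the critical exponent is $\alpha=1$.

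The proof of monotonicity exchanges two trajectories after their last meeting, an idea that goes back to the reflection principle and to Karlin and McGregor \cite{KM}. The counting of monotone chains in a uniform permutation is in the style of Hammersley \cite{Ham}. Convergence of the ranking and the description of its possible limits are taken from \cite{AGS}.

\section{Main results}

We first introduce the order on lists (\cref{sec:lists}) and the processes (\cref{sec:process}). The monotonicity theorem is proved in \cref{sec:mono}. In \cref{sec:depth,sec:position} we use it to bound the errors in the limit, first for a given item and then for a given position.

\subsection{Lists and inversions}\label{sec:lists}

Let $d\ge2$, $[d]=\{1,\dots,d\}$ and $\N=\{0,1,\dots\}$. The elements of $[d]$ are called \emph{items}. They have \emph{qualities}
\[
1>u_1\ge u_2\ge\dots\ge u_d>0 .
\]
A \emph{list} is a bijection $\pi:[d]\to[d]$, where $\pi(k)$ is the item in position $k$ and position $1$ is the top. The identity list $\mathrm{id}$ is thus the order by quality. The set of \emph{inversions} of $\pi$ is
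\[
\Inv(\pi)=\{(i,j): i<j\text{ and } j\text{ is above } i\text{ in }\pi\}.
\]
It is a transitive relation, and its cardinality is the Kendall distance between $\pi$ and $\mathrm{id}$. Inclusion of inversion sets is the weak Bruhat order. Throughout, $U$ denotes a uniformly random list.

\begin{definition}
A real function $f$ on lists is \emph{monotone} if $\Inv(\pi)\subset\Inv(\sigma)$ implies $f(\pi)\ge f(\sigma)$. For random lists $\Pi$ and $\Sigma$ we write $\Pi\succeq\Sigma$ if $\E f(\Pi)\ge\E f(\Sigma)$ for every monotone $f$.
\end{definition}

By Strassen's theorem \cite{Str}, $\Pi\succeq\Sigma$ holds if and only if the two lists can be coupled so that $\Inv(\Pi)\subset\Inv(\Sigma)$ a.s. Note that moving an item above an adjacent item of larger index removes one inversion, so it cannot decrease a monotone function.

\subsection{Processes driven by quality and attention}\label{sec:process}

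A state $x\in\N^d$ records the number of clicks of each item. The \emph{blocks} of $x$ are the maximal sets of items with equal counts. We write $x^{ij}$ for $x$ with coordinates $i$ and $j$ exchanged, and $e_i$ for the $i$-th unit vector.

An \emph{attention rule} is a map $b:\N^d\to[0,1]^d$ with $\sum_ib_i(x)\le1$. In state $x$, the next user examines at most one item, which is $i$ with probability $b_i(x)$, and clicks on it with probability $u_i$. This defines a Markov chain $X_n=(X_n^1,\dots,X_n^d)$ with
\begin{equation}\label{eq:kernel}
\P(X_{n+1}=x+e_i\mid X_n=x)=u_ib_i(x),
\end{equation}
which stays at $x$ with probability $h(x)=1-\sum_iu_ib_i(x)$. The following assumption is in force throughout the paper.

\begin{assumption}\label{ass}
\begin{enumerate}
\item[(i)] (Symmetry) $b(x^{ij})=b(x)^{ij}$ for all $x,i,j$.
\item[(ii)] (Rich get richer) If $x_i>x_j$, then $b_i(x)\ge b_j(x)$.
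\item[(iii)] (No initial information) The law $\nu$ of $X_0$ is exchangeable.
\end{enumerate}
\end{assumption}

By (i), items in the same block receive the same attention. Condition (iii) covers the start $X_0=0$, as well as head starts of any size that are handed out at random. We denote by $\Pi_n$ the list of the items by decreasing $X_n^i$, with ties broken uniformly at random. By (iii), $\Pi_0$ is uniform.

\begin{example}[Position-based attention]\label{ex:pbm}
Fix weights $a_1>\dots>a_d>0$, and put $A_k=a_1+\dots+a_k$ and $A_0=0$. The user examines position $k$ of $\Pi_n$ with probability $a_k/A_d$. Thus $b_i(x)$ is the average of $a_k/A_d$ over the positions occupied by the block of $i$. We write
\[
\lambda_-=\min_{k<d}\frac{a_k}{a_{k+1}},\qquad \lambda_+=\max_{k<d}\frac{a_k}{a_{k+1}} .
\]
If $x_i>x_j$, then $b_i(x)\ge\lambda_-b_j(x)$. This is the position-based model of \cite[Section 3.2]{AGS}, in the case where each user examines one link.
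\end{example}

We will use the following known result.

\begin{proposition}[{\cite[Sections 2.3, 2.4, 2.6 and 3.2]{AGS}}]\label{prop:AGS}
For position-based attention and any initial state, there is a random list $\Pi_\infty$ such that, a.s., the counts are distinct and $\Pi_n=\Pi_\infty$ for all large $n$. Moreover, $\P(\Pi_\infty=\pi)>0$ if and only if
\begin{equation}\label{eq:terminal}
a_1u_{\pi(1)}>a_2u_{\pi(2)}>\dots>a_du_{\pi(d)} .
\end{equation}
\end{proposition}

Lists that satisfy \eqref{eq:terminal} are called \emph{terminal}.

\subsection{Monotonicity of the ranking}\label{sec:mono}

The next theorem applies to every attention rule satisfying \cref{ass}.

\begin{theorem}[Monotonicity]\label{thm:mono}
For every $n\in\N$ we have $\Pi_{n+1}\succeq\Pi_n$. In particular, if $\Pi_n$ converges a.s.\ to $\Pi_\infty$, then $\Pi_\infty\succeq\Pi_n\succeq U$ for every $n$.
\end{theorem}

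For example, if $i<j$, the probability that $i$ is above $j$ starts at $1/2$ and never decreases. The probability that the top item belongs to $[m]$ never decreases either.

The idea is that the order changes only through ties. Better items are more likely to leave a tie upwards, which is clear from \eqref{eq:kernel}. They are also more likely to be the ones that enter a tie from below. This second fact is the content of the next lemma, and it is where the rich-get-richer assumption is used. Write $p_n(x)=\P(X_n=x)$.

\begin{lemma}\label{lem:switch}
Let $y\in\N^d$ and $i<j$, with $y_i=y_j\ge1$. Then $u_i\,p_n(y-e_i)\ge u_j\,p_n(y-e_j)$.
\end{lemma}

We also need an inequality for the random order inside a block. Its proof is in the Appendix.

\begin{lemma}\label{lem:ties}
Let $\sigma$ be a uniformly random ordering of a set $B\subset[d]$. Let $g$ be a function on orderings of $B$ that does not decrease when an item moves above an adjacent item of larger index. If $(c_i)_{i\in B}$ is nonincreasing in $i$, then
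\[
\sum_{i\in B}c_i\bigl(\E[g(\sigma)\mid i\text{ is first}]-\E g(\sigma)\bigr)\ge0,
\qquad
\sum_{i\in B}c_i\bigl(\E g(\sigma)-\E[g(\sigma)\mid i\text{ is last}]\bigr)\ge0 .
\]
\end{lemma}

\begin{proof}[Proof of \cref{thm:mono}]
Let $f$ be monotone. For $x\in\R^d$, let $F(x)$ be the mean of $f$ on the list obtained by sorting $x$ in decreasing order and breaking ties uniformly. Then $\E f(\Pi_n)=\E F(X_n)$. Splitting each click into two half-steps gives $\E f(\Pi_{n+1})-\E f(\Pi_n)=S_1+S_2$, where
\begin{align*}
S_1&=\sum_{x\in\N^d}\ \sum_{i}p_n(x)\,u_i\,b_i(x)\bigl[F(x+\tfrac12e_i)-F(x)\bigr],\\
S_2&=\sum_{y\in\N^d}\ \sum_{i:\,y_i\ge1}p_n(y-e_i)\,u_i\,b_i(y-e_i)\bigl[F(y)-F(y-\tfrac12e_i)\bigr].
\end{align*}
Both series converge absolutely, because $F$ is bounded.

Fix $x$ and a block $B$ of $x$. Let $g$ be the function of the order within $B$ obtained by averaging $f$ over the orders within the other blocks. The items of $B$ occupy consecutive positions, so $g$ satisfies the hypothesis of \cref{lem:ties}. We have $F(x)=\E g(\sigma)$ and, for $i\in B$,
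\[
F(x+\tfrac12e_i)=\E[g(\sigma)\mid i\text{ is first}].
\]
Since $b_i(x)$ is constant on $B$, the coefficients $c_i=p_n(x)u_ib_i(x)$ are nonincreasing in $i$. The contribution of $(x,B)$ to $S_1$ is therefore nonnegative.

Now fix $y$ and a block $B$ of $y$ with positive count, and define $g$ in the same way. For $i\in B$ we have $F(y-\frac12e_i)=\E[g(\sigma)\mid i\text{ is last}]$. By symmetry, $b_i(y-e_i)$ is the same for all $i\in B$. Hence $c_i=p_n(y-e_i)u_ib_i(y-e_i)$ is nonincreasing in $i$, by \cref{lem:switch}. So the contribution of $(y,B)$ to $S_2$ is nonnegative as well.

This proves that $\Pi_{n+1}\succeq\Pi_n$. The last assertion follows by bounded convergence.
\end{proof}

\begin{proof}[Proof of \cref{lem:switch}]
Consider a path $\omega=(x^0,\dots,x^n)$ whose steps belong to $\{0,e_1,\dots,e_d\}$. Its probability is
\begin{equation}\label{eq:path}
\P(\omega)=\nu(x^0)\,\beta(\omega)\prod_{l=1}^du_l^{\,x^n_l-x^0_l}\prod_{s<n:\ x^{s+1}=x^s}h(x^s),
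\end{equation}
where $\beta(\omega)$ is the product of the numbers $b_l(x^s)$ over the steps with $x^{s+1}=x^s+e_l$. By symmetry,
\begin{equation}\label{eq:swap}
h(x^{ij})-h(x)=(u_i-u_j)\bigl(b_i(x)-b_j(x)\bigr).
\end{equation}
This is nonnegative when $i<j$ and $x_i>x_j$.

Suppose that $\omega$ ends at $y-e_j$, so that $x^n_i>x^n_j$. Let $\tau$ be the least time such that $x^s_i>x^s_j$ for all $\tau\le s\le n$. If $\tau\ge1$, then $x_i^{\tau-1}=x_j^{\tau-1}$, because the difference of the two counts changes by at most one in a step. Exchanging coordinates $i$ and $j$ at all times $s\ge\tau$ therefore produces a path $\omega'$ that ends at $y-e_i$. The time $\tau$ can be recovered from $\omega'$, so the map $\omega\mapsto\omega'$ is injective.

We compare $u_j\P(\omega)$ with $u_i\P(\omega')$, using \eqref{eq:path}.
\begin{itemize}
\item The factors $\nu$ and $\beta$ are unchanged, by exchangeability and symmetry.
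\item No factor $h$ decreases, by \eqref{eq:swap}.
\item The extra factor ($u_j$ or $u_i$) times $\prod_lu_l^{x^n_l}$ equals $\prod_lu_l^{y_l}$ for both paths.
\item The factor $\prod_lu_l^{-x^0_l}$ is unchanged if $\tau\ge1$. If $\tau=0$, it is multiplied by $(u_i/u_j)^{x^0_i-x^0_j}\ge1$.
\end{itemize}
Thus $u_i\P(\omega')\ge u_j\P(\omega)$, and summing over $\omega$ completes the proof.
\end{proof}

\subsection{Depth of lock-in}\label{sec:depth}

For the rest of this section, attention is position-based. We ask which pairs can be wrongly ordered in $\Pi_\infty$.

\begin{definition}
Let $\lambda>1$. An inversion $(i,j)$ of a list $\sigma$ is \emph{$\lambda$-short} if $u_i<\lambda u_j$. We denote by $C_\lambda(\sigma)$ the transitive closure of the set of $\lambda$-short inversions of $\sigma$.
\end{definition}

In other words, $(i,j)\in C_\lambda(\sigma)$ if there is a \emph{chain} $j=j_0>j_1>\dots>j_t=i$, with $t\ge1$, whose members appear in $\sigma$ in this order from the top and satisfy $u_{j_s}<\lambda u_{j_{s-1}}$ for each $s$. Clearly $C_\lambda(\sigma)\subset\Inv(\sigma)$, and $C_\lambda(\sigma)$ grows with $\Inv(\sigma)$.

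\begin{theorem}[Extremal form of lock-in]\label{thm:extremal}
\begin{enumerate}
\item For every exchangeable initial law, $\Pi_\infty$ can be coupled with $U$ so that $\Inv(\Pi_\infty)\subset C_{\lambda_+}(U)$ a.s.
\item Suppose that item $U(k)$ starts with $L(d-k)$ clicks, for each $k\in[d]$. Then
\[
\lim_{L\to\infty}\P\bigl(C_{\lambda_-}(U)\subset\Inv(\Pi_\infty)\subset C_{\lambda_+}(U)\bigr)=1 .
\]
\end{enumerate}
\end{theorem}

For geometric weights we have $\lambda_-=\lambda_+$, so the bound in part 1 is then attained in the limit $L\to\infty$. The proof uses the following property of terminal lists.

\begin{lemma}\label{lem:closure}
If $\pi$ is terminal, then $\Inv(\pi)=C_{\lambda_+}(\pi)$.
\end{lemma}

\begin{proof}
We show by induction on $j-i$ that every $(i,j)\in\Inv(\pi)$ belongs to $C_{\lambda_+}(\pi)$. If $u_i<\lambda_+u_j$, there is nothing to prove. Otherwise, let $l$ be the first item below $j$ with $l<j$. Either $l=i$ or $l$ is above $i$. The item directly above $l$ has index at least $j$, so \eqref{eq:terminal} gives $u_l<\lambda_+u_j\le u_i$. Hence $(l,j)$ is a $\lambda_+$-short inversion and $l>i$. Consequently $(i,l)$ is an inversion, and the induction hypothesis applies to it.
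\end{proof}

\begin{proof}[Proof of \cref{thm:extremal}]
1. By \cref{thm:mono}, there is a coupling with $\Inv(\Pi_\infty)\subset\Inv(U)$. By \cref{prop:AGS,lem:closure},
\[
\Inv(\Pi_\infty)=C_{\lambda_+}(\Pi_\infty)\subset C_{\lambda_+}(U).
\]

2. Condition on $U$. Suppose that $j$ is above $i$ in $U$ and that $z:=\lambda_-u_j/u_i>1$. As long as $X^j_n>X^i_n$, we have $u_jb_j(X_n)\ge z\,u_ib_i(X_n)$. So $z^{X^i_n-X^j_n}$, stopped when the two items tie, is a nonnegative supermartingale. The probability that they ever tie is therefore at most $z^{-L}$.

The condition $z>1$ holds if $j<i$, and also if $(i,j)$ is a $\lambda_-$-short inversion of $U$. With probability tending to one, all these pairs keep their order forever. On that event $\Inv(\Pi_\infty)\subset\Inv(U)$, which gives the second inclusion as in part 1. On the same event $\Inv(\Pi_\infty)$ contains all $\lambda_-$-short inversions of $U$, which gives the first inclusion by transitivity.
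\end{proof}

We now turn this comparison into numerical bounds.

\begin{corollary}[Depth of lock-in]\label{cor:depth}
Let $w\ge1$ be an integer.
\begin{enumerate}
\item Suppose that $u_i\ge\lambda_+u_j$ whenever $j-i\ge w$. Then, for every exchangeable initial law, every item $j$ and every integer $t\ge1$,
\[
\P\bigl(|\Pi_\infty^{-1}(j)-j|\ge t\bigr)\le\frac{2w^\ell}{(\ell+1)!},\qquad\text{where }\ell=\lceil t/w\rceil .
\]
Moreover, $\E|\Inv(\Pi_\infty)|\le7dw^2$.
\item Suppose that $u_i<\lambda_-u_j$ whenever $0<j-i\le w$. Then, for the initial law in part 2 of \cref{thm:extremal} with $L$ large enough,
\[
\E|\Inv(\Pi_\infty)|\ge\tfrac1{4000}\,d\min(w^2,d).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
1. Use the coupling of \cref{thm:extremal}. If $j$ is above some item $i\le j-t$ in $\Pi_\infty$, then $U$ contains a chain from $j$ to $i$. Each step of the chain lowers the index by less than $w$, so there are at least $\ell$ steps. The first $\ell$ steps can be chosen in at most $w^\ell$ ways. Each choice appears in $U$ in the required order with probability $1/(\ell+1)!$. Hence
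\begin{equation}\label{eq:chain}
\P(j\text{ is above some }i\le j-t\text{ in }\Pi_\infty)\le\frac{w^\ell}{(\ell+1)!} .
\end{equation}
If $j$ has position at most $j-t$, then fewer than $j-t$ items are above it, so the event in \eqref{eq:chain} occurs. Positions at least $j+t$ are treated symmetrically, with chains that end at $j$. This proves the first bound.

For the second, sum \eqref{eq:chain} over $j$ and $t$ and use $\ell!\ge(\ell/e)^\ell$:
\[
\E|\Inv(\Pi_\infty)|\le dw\sum_{\ell\ge1}\min\{1,(ew/\ell)^\ell\}\le dw(2ew+1)\le7dw^2 .
\]

2. Let $D=\max(1,\lfloor w^2/54\rfloor)$, so that $D\ge w^2/108$. We claim that
\begin{equation}\label{eq:lower}
\P\bigl((i,j)\in C_{\lambda_-}(U)\bigr)\ge\tfrac1{18}\qquad\text{if }0<j-i\le D .
\end{equation}
For $j-i=1$ the probability is $1/2$, so we may assume $D\ge2$. Put $m=\lfloor w/2\rfloor\ge w/3$; then $j-i\le m^2/6$.

Generate $U$ by listing the items in increasing order of independent uniform variables $T_1,\dots,T_d$ on $[0,1)$. Let $t=\lfloor(j-i-1)/m\rfloor\le m/6$ and $j_0=j$. For $s=1,\dots,t$, choose $j_s$ among the $m$ items $j-sm,\dots,j-(s-1)m-1$ so as to minimize
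\[
\xi_s=(T_{j_s}-T_{j_{s-1}})\bmod1 .
\]
Consecutive terms of the decreasing sequence $j_0,\dots,j_t,i$ differ by at most $2m-1\le w$. Each $\xi_s$ is distributed as the minimum of $m$ independent uniform variables, and $(\xi_1,\dots,\xi_t)$ is independent of $(T_i,T_j)$. Since $\E\sum_s\xi_s=t/(m+1)\le1/6$, Markov's inequality shows that the event
\[
\Bigl\{T_j<\tfrac13,\ \ T_i>\tfrac23,\ \ \sum_s\xi_s<\tfrac13\Bigr\}
\]
has probability at least $1/18$. On this event $T_{j_0}<\dots<T_{j_t}<T_i$, so the sequence is a chain. This proves \eqref{eq:lower}.

There are at least $\frac d2\min(D,d-1)$ pairs with $0<j-i\le D$. Hence $\E|C_{\lambda_-}(U)|\ge d\min(w^2,d)/3888$, and part 2 of \cref{thm:extremal} completes the proof.
\end{proof}

\begin{example}
Let $\lambda>1$, $w\ge2$, $a_k=\lambda^{-k}$ and $u_i=\lambda^{-i/w}$. By \eqref{eq:terminal}, the reversed list, which has $\binom d2$ inversions, is a possible limit from every initial state. Part 1 of \cref{cor:depth} applies with $w$, and part 2 with $w-1$. So the supremum of $\E|\Inv(\Pi_\infty)|$ over exchangeable initial laws is of exact order $d\min(w^2,d)$. It is $o(d^2)$ if and only if $w=o(\sqrt d)$. For fixed $w$, a union bound shows that, with probability tending to one, every item ends within $O(\log d/\log\log d)$ positions of its correct one.
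\end{example}

\subsection{Quality at a given position}\label{sec:position}

In practice the ratio $a_k/a_{k+1}$ is large near the top of the list and close to one further down, so $\lambda_+$ is a poor summary of the weights. The next theorem uses only the ratios from a given position onwards, and it makes no assumption on the spacing of the qualities.

\begin{theorem}[Quality at position $k$]\label{thm:position}
Let $1\le k\le m\le d$ and $\ell\ge1$ be integers. Let $\lambda>1$ satisfy $a_l/a_{l+1}\le\lambda$ for all $k\le l<d$, and let $N$ be the number of items $j$ with $u_m\lambda^{-\ell}\le u_j<u_m$. Then, for every exchangeable initial law,
\[
\P\bigl(u_{\Pi_\infty(k)}<u_m\lambda^{-\ell}\bigr)\le\left(\frac{eN}{\ell^2}\cdot\frac{k+\ell}{m+\ell}\right)^{\ell}.
\]
\end{theorem}

\begin{proof}
For $s\in[\ell]$ let $Q_s=\{j:u_m\lambda^{-s}\le u_j<u_m\lambda^{-s+1}\}$. Let $\mathcal B$ be the set of lists for which there are items $j_s\in Q_s$, $s\in[\ell]$, with the following two properties: the items $j_\ell,\dots,j_1$ appear in this order from the top, and at most $k-1$ items of $[m]$ are above $j_1$.

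Suppose that $\pi$ is terminal and $u_{\pi(k)}<u_m\lambda^{-\ell}$. We show that $\pi\in\mathcal B$. The first $k$ positions contain at most $k-1$ items of $[m]$, so some item of $[m]$ lies below position $k$. We may therefore define $j_s$ as the first item below position $k$ with quality at least $u_m\lambda^{-s}$. The item directly above $j_s$ has quality less than $u_m\lambda^{-s}$, so $j_s\in Q_s$ by \eqref{eq:terminal}. These items are distinct and appear in the required order. No item of $[m]$ lies between position $k$ and $j_1$, so the second property holds too.

Items $j_s\in Q_s$ satisfy $m<j_1<\dots<j_\ell$. Both properties therefore only assert that certain inversions are present, and the indicator of the complement of $\mathcal B$ is monotone. By \cref{thm:mono}, $\P(\Pi_\infty\in\mathcal B)\le\P(U\in\mathcal B)$.

Fix $j_1,\dots,j_\ell$, and consider the order that $U$ induces on these items together with $[m]$. The two properties say that the $\ell$ items are among the first $k-1+\ell$ of the $m+\ell$, and that they appear in a prescribed order. This has probability
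\[
\frac1{\ell!}\binom{k-1+\ell}{\ell}\Big/\binom{m+\ell}{\ell}
=\frac1{\ell!}\prod_{s=1}^\ell\frac{k-1+s}{m+s}
\le\left(\frac e\ell\cdot\frac{k+\ell}{m+\ell}\right)^\ell .
\]
The number of choices of $j_1,\dots,j_\ell$ is $\prod_s|Q_s|\le(N/\ell)^\ell$. A union bound gives the result.
\end{proof}

\begin{example}[Power laws]\label{ex:power}
Let $a_k=k^{-\alpha}$ with $\alpha>0$, and let the qualities be arbitrary. Apply \cref{thm:position} with $m=k$, $\lambda=(1+1/k)^\alpha$ and $\ell=\lceil3\sqrt d\rceil$. The bound is at most $e^{-\ell}$, so
\[
\E(u_k-u_{\Pi_\infty(k)})_+\le\frac{\alpha\ell}{k}+e^{-\ell}.
\]
The differences $u_k-u_{\Pi_\infty(k)}$ sum to zero, and hence
\[
\frac1d\sum_{k=1}^d\E\,|u_{\Pi_\infty(k)}-u_k|\le\frac{8\alpha(1+\log d)}{\sqrt d}+2e^{-3\sqrt d}.
\]
However steep the power law, the quality at a typical position of a long list is asymptotically the correct one.
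\end{example}

\section{Applications}

\subsection{P\'olya urns with fitness}

Let $g:\N^d\to(0,\infty)^d$ satisfy conditions (i) and (ii) of \cref{ass}. Consider the urn that, in state $x$, receives a ball of color $i$ with probability
\begin{equation}\label{eq:urn}
\frac{u_ig_i(x)}{\sum_lu_lg_l(x)} .
\end{equation}
The choice $g_i(x)=(1+x_i)^\gamma$, $\gamma\ge0$, gives the nonlinear P\'olya urn with fitness. For two colors, stochastic comparisons of a different kind, between different values of $\gamma$, are obtained in \cite{JFRT}. The function $g$ may also combine dependence on the counts with dependence on the ranks.

This urn is the chain \eqref{eq:kernel}, with $b_i=g_i/\sum_lg_l$, observed at its jumps. In the position-based case it is a ranking-based P\'olya urn in the sense of \cite[Section 3.1]{AGS}, and all our results on $\Pi_\infty$ apply to it without change. Monotonicity also holds when time is counted in balls.

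\begin{proposition}
If the initial composition is exchangeable, then the lists of the urn \eqref{eq:urn} satisfy $\Pi_{n+1}\succeq\Pi_n$ for all $n$.
\end{proposition}

\begin{proof}
The transition probabilities are $u_ib_i(x)/(1-h(x))$. In \eqref{eq:path}, the last product is replaced by $\prod_{s<n}(1-h(x^s))^{-1}$. This is again increasing in each $h(x^s)$, so \cref{lem:switch} holds with the same proof.

In the proof of \cref{thm:mono}, the coefficients $c_i$ acquire the factor $(1-h(x))^{-1}$ in $S_1$ and the factor $(1-h(y-e_i))^{-1}$ in $S_2$. The first does not depend on $i$. The second is nonincreasing in $i$ on each block of $y$, by \eqref{eq:swap}. So \cref{lem:ties} applies as before.
\end{proof}

\subsection{Efficiency of ranking by popularity}

The operator of an online interface cares about how often users find what they want. Fix an infinite sequence $a_1>a_2>\dots>0$, and use its first $d$ terms in \cref{ex:pbm}. With the list $\pi$ on display, a user clicks with probability
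\[
W(\pi)=\frac1{A_d}\sum_{k=1}^da_ku_{\pi(k)} .
\]
An operator who knew the qualities would display $\mathrm{id}$. The long-run \emph{loss} from ranking by popularity instead is
\[
\Lambda_d=W(\mathrm{id})-W(\Pi_\infty)\ge0 .
\]
We call the weights \emph{log-convex} if $a_k/a_{k+1}$ is nonincreasing in $k$. Power laws, the weights $1/\log(1+k)$ and mixtures of geometric sequences are all log-convex.

\begin{proposition}\label{prop:loss}
Suppose that the weights are log-convex. For any qualities, any exchangeable initial law and any $\varepsilon\in(0,1]$,
\[
\E\Lambda_d\le u_1-u_{\lceil\varepsilon d\rceil}+\frac{11}{\varepsilon A_d}\sum_{k=1}^d\frac{a_k}{\sqrt k} .
\]
\end{proposition}

\begin{proof}
For $k\in[d]$, apply \cref{thm:position} with $m=\max(k,\lceil\varepsilon d\rceil)$, $\lambda=a_k/a_{k+1}$ and $\ell=\lceil9\sqrt k/\varepsilon\rceil$. Since $N\le d\le m/\varepsilon$,
\[
\frac{eN}{\ell^2}\cdot\frac{k+\ell}{m+\ell}\le\frac e\varepsilon\Bigl(\frac k{\ell^2}+\frac1\ell\Bigr)\le\frac{10e}{81}<\frac1e .
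\]
It follows that
\[
u_m-\E u_{\Pi_\infty(k)}\le1-\lambda^{-\ell}+e^{-\ell}\le\frac{10\sqrt k}{\varepsilon}\cdot\frac{a_k-a_{k+1}}{a_k}+\frac1{\sqrt k}.
\]
We also have $u_k-u_m\le u_1-u_{\lceil\varepsilon d\rceil}$. Add the last two inequalities, multiply by $a_k/A_d$ and sum over $k$. The result follows from
\[
\sum_{k=1}^d\sqrt k\,(a_k-a_{k+1})\le\sum_{k=1}^da_k\bigl(\sqrt k-\sqrt{k-1}\bigr)\le\sum_{k=1}^d\frac{a_k}{\sqrt k}.\qedhere
\]
\end{proof}

We now let the number of items grow. Let $\mu$ be an atomless probability measure with compact support in $(0,1)$. Denote the smallest and largest points of the support by $u_*$ and $u^*$. The qualities are $d$ independent samples from $\mu$, arranged in decreasing order, and $X_0=0$. Probabilities and expectations now include the randomness of the qualities.

\begin{theorem}[Efficiency threshold]\label{thm:efficiency}
As $d\to\infty$, the following hold.
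\begin{enumerate}
\item If $\sum_ka_k=\infty$, then $u_{\Pi_\infty(1)}\to u^*$ in probability. If the weights are also log-convex, then $\E\Lambda_d\to0$.
\item If $\sum_ka_k<\infty$, then $\liminf\E[u^*-u_{\Pi_\infty(1)}]>0$ and $\liminf\E\Lambda_d>0$.
\end{enumerate}
In particular, for $a_k=k^{-\alpha}$ the expected loss tends to zero if and only if $\alpha\le1$.
\end{theorem}

When the weights are not summable, the leader collects many clicks before any item has had much exposure, so it is likely to be of high quality. By \cref{thm:mono}, later overtaking can only improve the odds. The first step is made precise by the next lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:early}
Suppose that $\sum_ka_k=\infty$ and $X_0=0$. Fix $p\in(0,1]$, $0<v<v'$ and $u_*>0$. For each $d$, take deterministic qualities in $[u_*,1/2]$, of which at least $pd$ are $\ge v'$. Put $n=\lfloor pA_d/(2a_1)\rfloor$. Then $\P(u_{\Pi_n(1)}\le v)\to0$ as $d\to\infty$, uniformly over such qualities.
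\end{lemma}

\begin{proof}[Proof of \cref{thm:efficiency}]
1. Halving all qualities does not change the sequence of states visited by the chain, in law. For the first assertion we may thus assume $u^*\le1/2$. Fix $0<v<v'<u^*$ and let $p=\mu([v',u^*])/2>0$. With probability tending to one, at least $pd$ qualities are $\ge v'$. Given such qualities, the indicator of $\{\pi:u_{\pi(1)}>v\}$ is monotone. So \cref{thm:mono,lem:early} give
\[
\P(u_{\Pi_\infty(1)}\le v)\le\P(u_{\Pi_n(1)}\le v)\to0 .
\]

For the second assertion we use \cref{prop:loss}. Since $A_d\to\infty$, we have $A_d^{-1}\sum_{k\le d}a_k/\sqrt k\to0$. By the law of large numbers, $\limsup_d\E[u_1-u_{\lceil\varepsilon d\rceil}]$ tends to zero as $\varepsilon\to0$. Hence $\E\Lambda_d\to0$.

2. Let $A_\infty=\sum_ka_k$. Since $\mu$ has no atom at $u^*$, there are $v<v'<u^*$ with $\mu([v,v'])>0$ and
\[
z:=\frac{va_1}{u^*a_2}>1 .
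\]
Choose an integer $L\ge1$ with $A_\infty z^{-L}/a_2\le1/2$.

The first click goes to an item $j$ with $u_j\in[v,v']$ with probability at least $v\mu([v,v'])/u^*$. While $j$ is the sole leader, the next click goes to $j$ with probability at least $va_1/(u^*A_\infty)$. So the chain reaches a state $Le_j$ with $u_j\in[v,v']$ with probability at least $c$, for some $c>0$ that does not depend on $d$.

Condition on the qualities, restart the chain from such a state, and let
\[
V_n=z^{-X^j_n}\Bigl(\frac{A_\infty}{a_2}+\sum_{i\ne j}\bigl(z^{X^i_n}-1\bigr)\Bigr).
\]
While $j$ is the sole leader, $b_j=a_1/A_d$, $b_i\le a_2/A_d$ for $i\ne j$, and $\sum_{i\ne j}b_i\le A_\infty/A_d$. The expected increase of $V_n$ due to clicks on the other items is then
\[
z^{-X^j_n}(z-1)\sum_{i\ne j}u_ib_i\,z^{X^i_n}\le\frac{(z-1)u^*a_2}{A_d}\,V_n .
\]
The expected decrease due to clicks on $j$ is
\[
\frac{u_ja_1}{A_d}\Bigl(1-\frac1z\Bigr)V_n\ge\frac{(z-1)u^*a_2}{A_d}\,V_n .
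\]
Thus $V_n$ is a nonnegative supermartingale until another item ties with $j$. It starts at a value at most $1/2$, and at such a tie it is at least $1$. So $j$ leads forever with probability at least $1/2$, and $\P(u_{\Pi_\infty(1)}\le v')\ge c/2$ for all $d$. This proves the first assertion.

Finally, the partial sums $\sum_{l\le k}(u_l-u_{\Pi_\infty(l)})$ are nonnegative. Summation by parts therefore gives
\[
\Lambda_d\ge\frac{a_1-a_2}{A_\infty}\,\bigl(u_1-u_{\Pi_\infty(1)}\bigr).
\]
Since $\E u_1\to u^*$, the second assertion follows from the first.
\end{proof}

Together, \cref{ex:power,thm:efficiency} locate the damage done by a power law with $\alpha>1$. The list as a whole is still asymptotically sorted. But a bounded number of positions receives most of the attention, and luck keeps a lasting influence there.

\section{Discussion}

The possible limits of a ranking-based process can give a misleading picture of its behavior. A badly misplaced item must be supported by a long chain of wrongly ordered items of similar quality. By \cref{thm:mono}, such chains are no more likely in the limit than in a uniformly random list. The reason is the rich-get-richer assumption itself, which enters through the sign in \eqref{eq:swap}.

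The monotonicity theorem allows attention to depend on the whole vector of counts, in line with the general theory proposed in the Discussion of \cite{AGS}. It does use two structural features: quality acts multiplicatively, and clicks arrive one at a time. We have not treated users who examine several links at once, or the general increments of \cite{AGS}. Some condition on the initial law is also necessary, since any terminal list can be made almost certain by giving its items large enough leads in that order.

Two further questions remain open. The order $d\min(w^2,d)$ is sharp over exchangeable initial laws, but our lower bound uses large random head starts, and we do not know the exact order for $X_0=0$. We also do not know which non-summable weights, beyond the log-convex ones, make the loss vanish.

\appendix
\section{Supporting proofs}

This appendix contains the proofs of \cref{lem:ties,lem:early}.

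\begin{proof}[Proof of \cref{lem:ties}]
Both sums vanish when $c$ is constant. A nonincreasing $c$ is a constant plus a nonnegative combination of indicators of sets $G$, each consisting of the $s$ smallest elements of $B$ for some $0<s<|B|$. It is therefore enough to prove, for such a set $G$, that
\begin{align}
\E[g(\sigma)\mid\text{first item}\in G]&\ge\E[g(\sigma)\mid\text{first item}\notin G],\label{eq:first}\\
\E[g(\sigma)\mid\text{last item}\notin G]&\ge\E[g(\sigma)\mid\text{last item}\in G].\label{eq:last}
\end{align}

Condition on the orders that $\sigma$ induces on $G$ and on $B\setminus G$. The set $S$ of positions occupied by $G$ is independent of these orders, and it is a uniform $s$-subset of $\{1,\dots,|B|\}$. Regard $g$ as a function of $S$. It does not decrease when an element of $S$ moves one place up to a position outside $S$. By repeating such moves, we see that it does not decrease when an element of $S$ is replaced by any higher position outside $S$.

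Take $S$ uniform among the $s$-subsets that avoid the first position, and replace a uniformly chosen element of $S$ by the first position. The result is uniform among the $s$-subsets that contain the first position. This proves \eqref{eq:first}. Likewise, take $S$ uniform among the $s$-subsets that contain the last position, and replace the last position by a uniformly chosen position outside $S$. The result is uniform among the $s$-subsets that avoid the last position. This proves \eqref{eq:last}.
\end{proof}

\begin{proof}[Proof of \cref{lem:early}]
Fix an integer $M\ge1$. We show that, uniformly over the qualities,
\begin{equation}\label{eq:height}
\P\bigl(\max_iX^i_n<M\bigr)\to0
\end{equation}
and, for all large $d$,
\begin{equation}\label{eq:lowleader}
\P\bigl(u_{\Pi_n(1)}\le v,\ \max_iX^i_n\ge M\bigr)\le\frac{2e}p\Bigl(\frac v{v'}\Bigr)^M .
\end{equation}
The lemma follows by letting first $d\to\infty$ and then $M\to\infty$.

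To prove \eqref{eq:height}, let $N_s$ be the current number of items with at least $s$ clicks. It is nondecreasing in time, and $N_0=d$. The items with exactly $s$ clicks occupy positions $N_{s+1}+1,\dots,N_s$. Hence $N_{s+1}$ increases at the next step with conditional probability at least $u_*(A_{N_s}-A_{N_{s+1}})/A_d$.

Fix $K>0$. Since $A_k\to\infty$, we can choose integers $1=m_M<m_{M-1}<\dots<m_0$ with
\[
u_*\bigl(A_{m_s}-A_{m_{s+1}}\bigr)\ge Km_{s+1}\qquad\text{for }0\le s<M .
\]
Let $d\ge m_0$. While $N_s\ge m_s$ and $N_{s+1}<m_{s+1}$, each step increases $N_{s+1}$ with conditional probability at least $Km_{s+1}/A_d$. So once $N_s\ge m_s$, the expected further time until $N_{s+1}\ge m_{s+1}$ is at most $A_d/K$. The expected time until $N_M\ge1$ is therefore at most $MA_d/K$. By Markov's inequality, the probability in \eqref{eq:height} is at most
\[
\frac{MA_d}{K(n+1)}\le\frac{2a_1M}{pK}.
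\]
As $K$ is arbitrary, \eqref{eq:height} follows.

To prove \eqref{eq:lowleader}, take $d$ so large that $A_d\ge2a_1$. For a path $\omega$ of length $n$ started at $0$, call an item a \emph{leader} if its final count is maximal, and let $t(\omega)$ be the number of leaders. Consider the triples $(\omega,j,i)$ such that:
\begin{itemize}
\item $j$ is a leader of $\omega$ with at least $M$ clicks, and $u_j\le v$;
\item $i$ has no clicks in $\omega$, and $u_i\ge v'$.
\end{itemize}
Since $n\le pd/2$, every admissible pair $(\omega,j)$ extends to at least $pd/2$ triples. Writing $P$ for the probability in \eqref{eq:lowleader}, we get
\[
\frac{pd}2\,P\le\sum_{(\omega,j,i)}\frac{\P(\omega)}{t(\omega)} .
\]

Let $\omega'$ be $\omega$ with coordinates $i$ and $j$ exchanged at all times. In \eqref{eq:path}, this leaves $\beta$ unchanged and multiplies the product of the qualities by at least $(v'/v)^M$. Each factor $h$ is at least $1/2$, and by \eqref{eq:swap} it changes by at most $a_1/(2A_d)$. The product of these factors is thus multiplied by at least
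\[
(1-a_1/A_d)^n\ge e^{-2na_1/A_d}\ge e^{-1}.
\]
Hence $\P(\omega)\le e(v/v')^M\,\P(\omega')$.

The map $(\omega,j,i)\mapsto(\omega',j,i)$ is injective, $t(\omega')=t(\omega)$, and $i$ is a leader of $\omega'$. Summing over all paths $\omega'$, over the $t(\omega')$ leaders $i$ and over the $d$ possible items $j$, we obtain
\[
\frac{pd}2\,P\le e\Bigl(\frac v{v'}\Bigr)^Md ,
\]
which is \eqref{eq:lowleader}.
\end{proof}

\end{document}
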